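# Conic bundles and Clifford algebras up to Morita equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan and Ingalls matched flat conic bundles with Clifford algebras of rank four, up to isomorphism. We extend their correspondence to Morita equivalences, over an arbitrary scheme: invertible bimodules correspond to pairs of polar conics on a bundle of Klein quadrics. We use this to settle Kuznetsov's conjecture that conic bundles with Morita equivalent Clifford algebras are hyperbolic equivalent. It is true over quasi-projective bases of dimension at most three and false in every dimension at least four. We find the exact obstruction over any base and compute it on smooth fourfolds.

## 1. Introduction

### Previous results

A *flat conic bundle* $X\to S$ is the zero scheme of a nowhere zero ternary quadratic form with values in a line bundle. Write $A_X$ for the even Clifford algebra of this form.

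Chan and Ingalls [CI, Theorems 6.2 and 7.12] work over a smooth variety in characteristic not 2. They prove that $X\mapsto A_X$ is a bijection onto the locally Clifford algebras of rank four, with inverse the Brauer–Severi scheme. Venkata Balaji [VB] and Voight [V] established the correspondence between ternary forms and their even Clifford algebras over arbitrary bases. Kuznetsov [K2, Proposition 2.7] showed that a pointwise condition on the algebra suffices over a reduced base.

These results classify up to isomorphism. Kuznetsov also studied Morita equivalence. He proved that $A_X$ and $A_{X'}$ are Morita equivalent exactly when $X'$ is a *spinor modification* of $X$ [K2, Theorem 1.2]. This happens whenever $X$ and $X'$ are *hyperbolic equivalent*, that is, joined by a chain of hyperbolic reductions and extensions of quadric bundles [K1, Proposition 1.1]. Over $\mathbb P^n$ he described hyperbolic equivalence in terms of cokernel sheaves [K1, Theorem 1.3]. He conjectured the following converse.

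**Conjecture** ([K2, Conjecture 1.4]). If $A_X$ and $A_{X'}$ are Morita equivalent, then $X$ and $X'$ are hyperbolic equivalent.

Equivalently, the Chan–Ingalls bijection should induce a bijection between hyperbolic classes and Morita classes. I know of no earlier proof or counterexample.

### New results

A *quaternion ring* is an $\mathcal O_S$-algebra that is Zariski locally the even Clifford algebra $C_0$ of a ternary form. Morita equivalence means the existence of an invertible $\mathcal O_S$-central bimodule.

Let $P$ be a vector bundle of rank four. The Pfaffian
$$\operatorname{Pf}:\Lambda^2P^\vee\to\det P^\vee$$
is a nonsingular quadratic form. Its zero scheme is the Klein quadric $\operatorname{Gr}(2,P)$, via $\omega\mapsto\ker\omega$. For a rank three subbundle $W\subset\Lambda^2P^\vee$ put $X(W)=\operatorname{Gr}(2,P)\cap\mathbb P(W)$. We call $X(W)$ and $X(W^\perp)$ *polar conics*.

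Call $W$ *admissible* if at no geometric point do the forms in $W$ have a common nonzero kernel vector. This is automatic when $\operatorname{Pf}|_W$ is nowhere zero.

**Theorem A.** Let $S$ be any scheme and $P$ a vector bundle of rank four on $S$.

1. The map $W\mapsto A_W=C_0(W)$ is a bijection from admissible subbundles to the quaternion subrings of $\mathcal End(P)$ over which $P$ is locally free of rank one.
2. If $W$ is admissible, so is $W^\perp$, and $A_{W^\perp}$ is the commutant of $A_W$.
3. The subscheme $X(W^\perp)\subset\operatorname{Gr}(2,P)$ is the scheme of $A_W$-stable subbundles.

Consequently, flat conic bundles $X,X'$ are isomorphic to a pair of polar conics in $\operatorname{Gr}(2,P)$ if and only if $P$ admits the structure of an invertible $A_X$–$A_{X'}$-bimodule.

Taking $P=A$ recovers the Chan–Ingalls bijection and its Brauer–Severi inverse, over any scheme.

Let $e(P)$ be the class of $(\Lambda^2P^\vee,\operatorname{Pf})$ in the Witt group $\mathrm W(S,\det P^\vee)$.

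**Theorem B.** Flat conic bundles $X,X'$ over any scheme are hyperbolic equivalent if and only if there is an invertible $A_X$–$A_{X'}$-bimodule $P$ with $e(P)=0$.

**Theorem C.** Let $\dim S\le3$. Assume that $S$ is quasi-projective over a field, or affine noetherian, or a smooth variety in characteristic not 2. Then flat conic bundles over $S$ are hyperbolic equivalent if and only if their even Clifford algebras are Morita equivalent.

**Theorem D.** The conjecture fails in every dimension $n\ge4$.

1. Let $E$ be the tautological bundle on $Q=\operatorname{Gr}(2,4)$, over any field. Then $\mathbb P^1\times Q$ and $\mathbb P(E)$ have Morita equivalent algebras but are not hyperbolic equivalent. The same holds after pullback to $Q\times\mathbb P^{n-4}$.
2. Over some smooth complex projective fourfold there is a counterexample in which both conic bundles have smooth total space, some singular fibres, and no rational section.

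Let $\delta_X=c_1(A_X^\vee)$ be the class of the discriminant. If $S$ is a smooth projective fourfold and $K_S+\delta_X$ is numerically equivalent to $2\Theta$ for a divisor $\Theta$, put
$$\varepsilon(X)=\chi\big((A_X/\mathcal O_S)(\Theta)\big)\bmod 2 .$$

**Theorem E.** Let $S$ be a smooth connected quasi-projective fourfold over an algebraically closed field of characteristic not 2, and let $X,X'$ be flat conic bundles over $S$.

1. An invertible $A_X$–$A_{X'}$-bimodule $P$ has $e(P)\neq0$ if and only if $S$ is projective, $K_S+\delta_X$ has even degree on every curve, and $\deg c_4(P)$ is odd.
2. Suppose that $S$ is projective and $K_S+\delta_X$ is numerically divisible by 2. Then $X,X'$ are hyperbolic equivalent if and only if $A_X,A_{X'}$ are Morita equivalent and $\varepsilon(X)=\varepsilon(X')$.

## 2. Conventions

A *form* is a quadratic map $q:V\to L$ from a vector bundle to a line bundle. Its polar form is $\langle v,w\rangle=q(v+w)-q(v)-q(w)$. It is *nonsingular* if the induced map $V\to V^\vee\otimes L$ is an isomorphism. We write $-V$ for $(V,-q)$.

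Two forms are *similar* if they become isomorphic after a twist $(V,L)\mapsto(V\otimes N,L\otimes N^2)$ by a line bundle. The isomorphism may act on the value bundle too. By the anticanonical embedding, isomorphism classes of flat conic bundles are similarity classes of nowhere zero ternary forms.

We write $C(V)=\bigoplus_{i\in\mathbb Z}C_i(V)$ for the graded Clifford algebra of [BK], with $V$ in degree 1 and $L$ invertible in degree 2. The algebra $C_0(V)$ depends only on the similarity class. We use standard facts on Clifford algebras from [Kn, Chapter IV].

A subbundle $F\subset V$ is *regular isotropic* if $q|_F=0$ and $V\to F^\vee\otimes L$ is surjective. The form $V_F=F^\perp/F$ is the *hyperbolic reduction* along $F$. Locally $V=H(F)\perp V_F$ with $H(F)$ hyperbolic. In particular $V$ is nonsingular if and only if $V_F$ is.

Let $\approx$ be the equivalence relation on $L$-valued forms generated by isometries and reductions. It is compatible with orthogonal sums, twists and base change. Two conic bundles are *hyperbolic equivalent* if they have defining forms $V\approx V'$. Since a whole chain can be twisted and rescaled, this is the notion of [K1, K2].

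The $\approx$-classes of nonsingular forms make up the Witt group $\mathrm W(S,L)$. A form with a *Lagrangian*, meaning a regular isotropic subbundle $F=F^\perp$, has class zero.

## 3. Proof of Theorem A

Throughout, $(r,s,t)$ runs over the cyclic permutations of $(1,2,3)$.

### 3.1. The Pfaffian

In a local basis $p_0,\dots,p_3$ of $P$, write an alternating form as $\omega=(x;y)$, where $x_r=\omega(p_0,p_r)$ and $y_r=\omega(p_s,p_t)$. Then $\operatorname{Pf}\omega=x\cdot y$. The matrix of $\omega$ acts by
$$(z_0,z)\mapsto(x\cdot z,\;-z_0x+z\times y).$$
Put $\omega^*=(-y;-x)$. Direct multiplication gives, for $\omega'=(x';y')$,
$$\omega^*\omega=\omega\omega^*=\operatorname{Pf}\omega,\qquad \omega^*\omega'p_0=(y\cdot x',\;x'\times x).\tag{1}$$

Intrinsically, $\omega$ is a map $P\to P^\vee$, and $\omega^*:P^\vee\to P\otimes\det P^\vee$ is its Pfaffian adjugate. These maps define a graded $C(\Lambda^2P^\vee)$-module with $P$ in degree 0 and $P^\vee$ in degree 1. Thus $C_0(W)$ and $C_0(W^\perp)$ act on $P$. The two actions commute, because $W$ and $W^\perp$ anticommute in the Clifford algebra.

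### 3.2. The standard model

Let $A=C_0(V)$ for a ternary form $q:V\to L$. Reversal $g\mapsto\bar g$ is the unique involution of $A$ with $g\bar g\in\mathcal O$ for all $g$ [V, §1]. For $v\in V_A:=(A/\mathcal O)^\vee$ define alternating forms on $A$ by
$$\lambda_v(g,h)=v(g\bar h),\qquad \rho_v(g,h)=v(\bar gh).$$

Locally write $q=\sum_r(a_rx_r^2+b_rx_sx_t)$ in a basis $e_1,e_2,e_3$. Then $A$ has basis $1,f_1,f_2,f_3$, where $f_r=e_se_t$, and
$$\bar f_r=b_r-f_r,\qquad f_sf_t=a_r\bar f_r .$$
Putting $x_r=v(f_r)$, we obtain
$$\lambda_v(f_s,f_t)=a_rx_r+b_tx_s,\qquad \rho_v(f_s,f_t)=a_rx_r+b_sx_t .$$
In the notation of §3.1,
$$\lambda_v=(-x;Mx),\qquad \rho_v=(x;M^Tx),\qquad M=\begin{pmatrix}a_1&b_3&0\\0&a_2&b_1\\b_2&0&a_3\end{pmatrix}.\tag{2}$$
Hence $\lambda(V_A)$ and $\rho(V_A)$ are rank three subbundles, each the orthogonal complement of the other. Moreover $\operatorname{Pf}\rho_v=-\operatorname{Pf}\lambda_v=q(x)$.

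Since $A/\mathcal O=\Lambda^2V\otimes L^{-1}$, there are canonical identifications
$$V_A=V\otimes N,\qquad \det A^\vee=L\otimes N^2,\qquad N=L\otimes(\det V)^{-1}.\tag{3}$$
The local formula shows that, under (3), the form $v\mapsto\operatorname{Pf}\rho_v$ is the twist of $q$ by $N$. So *the algebra $A$ determines $q$ up to similarity*. This reconstruction is a variant of Voight's canonical exterior form [V, §2].

### 3.3. Transversal vectors

Call a nowhere zero local section $p$ of $P$ *transversal* to $W$ if the map $W\to(P/\mathcal Op)^\vee$, $\omega\mapsto\omega(p,\cdot)$, is an isomorphism.

**Lemma 1.** $W$ is admissible if and only if it has a transversal vector Zariski locally.

*Proof.* Work first at a geometric point. Suppose $p$ is transversal. A common kernel vector is a multiple of $p$ by surjectivity, and is then zero by injectivity.

Conversely, the non-transversal points of $\mathbb P^3$ form the union of the lines parametrized by $X(W)$. If $\operatorname{Pf}|_W\ne0$, this union has dimension at most two. Otherwise $X(W)$ is a plane on the Klein quadric, so it consists of the lines in a plane or of the lines through a point. Admissibility excludes the second case. Hence a transversal vector exists at every geometric point.

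Non-transversality is the vanishing of the determinant of $W\otimes\mathcal O\to\Omega_{\mathbb P^3}(2)$, which is a quadratic form in $p$. A nonzero quadratic form over any field takes a nonzero value. So a transversal vector exists over each residue field, and it lifts to a neighbourhood. ∎

### 3.4. Parts (1) and (2)

Let $W$ be admissible, and choose a local basis with $p_0$ transversal. For some $3\times3$ matrix $M$,
$$W=\{(-x;Mx)\},\qquad W^\perp=\{(x;M^Tx)\}.\tag{4}$$
So $p_0$ is also transversal to $W^\perp$, and $W^\perp$ is admissible.

Let $\omega_1,\omega_2,\omega_3\in W$ have the standard basis vectors as their first components. By (1), $\omega_s^*\omega_tp_0\equiv-p_r$ modulo $p_0$. Thus $C_0(W)\to P$, $c\mapsto cp_0$, is an isomorphism. The same holds for $W^\perp$. Both algebras therefore embed in $\mathcal End(P)$, and $P$ is locally free of rank one over each.

Suppose $\varphi\in\mathcal End(P)$ commutes with $A_W$. Choose $c\in A_{W^\perp}$ with $cp_0=\varphi p_0$. Then $\varphi-c$ is $A_W$-linear and kills a generator, so $\varphi=c$. This proves part (2).

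We now construct the inverse of $W\mapsto A_W$. Let $P$ be locally free of rank one over a quaternion subring $A$. A local generator identifies $P$ with $A$, and so gives a subbundle $\lambda(V_A)\subset\Lambda^2P^\vee$. For a unit $u$ we have $\lambda_v(gu,hu)=u\bar u\,\lambda_v(g,h)$, so this subbundle does not depend on the generator. We get a global subbundle $W(A)$, which is admissible by (2) and Lemma 1.

To see that $A_{W(A)}=A$, take $P=A$ and let $R_u$ be right multiplication by any $u\in A$. The identity $\lambda_v(g,hu)=\lambda_v(g\bar u,h)$ says that $\lambda_vR_u=R_{\bar u}^T\lambda_v$. Hence $\lambda_v^*\lambda_w$ commutes with $R_u$ whenever $\lambda_v$ is invertible. This commutation is a polynomial identity over $\mathbb Z$ in the coefficients of $q,u,v,w$, so it holds always. Thus $A_{W(A)}$ consists of left multiplications. It contains all of them, since $A_{W(A)}\cdot1=A$.

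To see that $W(A_W)=W$, replace $p_r$ by $p_r+c_rp_0$ in (4). This changes $M$ by an arbitrary alternating matrix, so we may put $M$ in the form (2). Locally, then, $W=W(A)$ for some $A$, and the previous paragraph gives $A_W=A$. This proves part (1).

### 3.5. Part (3)

All constructions commute with base change. So it suffices to consider a rank two subbundle $K\subset P$ and to work locally. Let $\omega_K$ generate $\Lambda^2(P/K)^\vee$. If $k_1,k_2$ is a basis of $K$, then $\langle\omega_K,\omega\rangle$ is a unit times $\omega(k_1,k_2)$.

If $\omega_K\in W^\perp$, the Clifford relations give $\omega_K\alpha^*\beta=\alpha\beta^*\omega_K$ for $\alpha,\beta\in W$. So $K=\ker\omega_K$ is $A_W$-stable.

Conversely, take $P=A$ and let $K$ be a left ideal. No fibre of $K$ contains 1, so $K$ maps isomorphically to a subbundle of $A/\mathcal O$. Choose $e_1,e_2,e_3$ so that $K$ has a basis $f_1-c,\ f_2-d$ with $c,d\in\mathcal O$. Let $v$ be the functional taking the coefficient of $f_3$. It vanishes on $K$, so
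$$0=v\big(f_3(f_1-c)\big)=-c,\qquad 0=v\big(\bar f_3(f_2-d)\big)=d-b_2 .$$
Thus $K$ has basis $f_1,\bar f_2$. Next, $0=v(f_1\bar f_2)=a_3$. Hence
$$\lambda_w(f_1,\bar f_2)=w(f_1f_2)=w(a_3\bar f_3)=0$$
for all $w$, which says that $\omega_K\in W^\perp$.

### 3.6. Morita equivalences

Let $P$ be an invertible bimodule between quaternion rings $A$ and $B$. Locally it is a progenerator over $A$ with endomorphism ring $B^{\mathrm{op}}$. We claim that it is locally free of rank one over $A$.

Over an algebraically closed field, a four-dimensional algebra is either $M_2$ or basic. In the first case, $\dim\operatorname{End}_A(P)=4$ forces $P\cong A$. In the second case $P\cong A\oplus P'$, and the same equality forces $P'=0$. By the Noether–Deuring theorem, $P\cong A$ over every residue field. Lifting a generator proves the claim.

Parts (1) and (2) now give $A\cong C_0(W)$ and $B\cong B^{\mathrm{op}}\cong C_0(W^\perp)$. If $A=A_X$ and $B=A_{X'}$, then §3.2 gives $X\cong X(W)$ and $X'\cong X(W^\perp)$.

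Conversely, for flat polar conics, parts (1) and (2) make $P$ an invertible bimodule. This proves Theorem A. ∎

## 4. Proof of Theorem B

We adapt the classical gluing of lattices along orthogonal complements. A *link* from a form $V$ to a form $V'$ is a nonsingular form $U$ that contains $V$ isometrically as a subbundle, with $V^\perp\cong-V'$.

**Lemma 2.** Let $V,V'$ be $L$-valued forms of any ranks.

(a) If $U$ is a link from $V$ to $V'$, then $V$ is a hyperbolic reduction of $V'\perp U$.

(b) $V\approx V'$ if and only if there is a link $U$ from $V$ to $V'$ with $U\approx0$.

*Proof.* (a) Let $\Delta\subset V'\perp U$ be the graph of the embedding $-V'\to U$. It is regular isotropic, and $\Delta^\perp=\Delta\oplus V$.

(b) Sufficiency follows from (a). For necessity, we show that being joined by a Witt-trivial link is an equivalence relation that contains the reductions.

*Reflexivity.* Give $D=V\oplus(V^\vee\otimes L)$ the form $(v,\phi)\mapsto q(v)+\phi(v)$. It is nonsingular, with Lagrangian $V^\vee\otimes L$. The complement $V^\perp=\{(v,-\langle v,\cdot\rangle)\}$ is isometric to $-V$.

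*Symmetry.* Replace $U$ by $-U$.

*Transitivity.* Let $U_1$ link $V$ to $V'$, and let $U_2$ link $V'$ to $V''$. The subbundles $-V'\subset U_1$ and $V'\subset U_2$ give an isotropic diagonal $\Delta\subset U_1\perp U_2$. Put $U=\Delta^\perp/\Delta$, so that $U\approx U_1\perp U_2$. Both $V$ and $-V''$ lie in $\Delta^\perp$ and meet $\Delta$ trivially in every fibre. They therefore become subbundles of $U$. They are orthogonal and their ranks add up to $\operatorname{rk}U$. So $U$ links $V$ to $V''$.

*Reductions.* Let $F\subset V$ be regular isotropic, and put $\tilde F=\{(f,-\langle f,\cdot\rangle):f\in F\}\subset D$. This subbundle is isotropic and orthogonal to $V$. By regularity it meets $V$ trivially in every fibre. Hence $V$ is a subbundle of $D_{\tilde F}\approx0$, and its orthogonal complement there is $-V_F$. ∎

The next lemma is an instance of the isomorphism $A_3=D_3$; compare [BK] and [A1]. We give a proof valid over any scheme.

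**Lemma 3.** A form $U\approx0$ of rank six is similar to $(\Lambda^2P^\vee,\operatorname{Pf})$ for some vector bundle $P$ of rank four.

*Proof.* For a nonsingular form $U$ of rank $2n$, call a graded $C(U)$-module $\Sigma$ a *spinor module* if $\Sigma_0\oplus\Sigma_1$ is a vector bundle of rank $2^n$. The form of rank zero has one.

Let $F\subset U$ be regular isotropic. The annihilator of $F$ in a spinor module for $U$ is a spinor module for $U_F$. Conversely, a spinor module $\Sigma'$ for $U_F$ gives the spinor module $C(U)\otimes_{C(F^\perp)}\Sigma'$ for $U$. Both assertions are local. After trivializing $L$, they follow from $U=H(F)\perp U_F$ and the $\mathbb Z/2$-graded isomorphism $C(H(F))\cong\mathcal End(\Lambda F^\vee)$.

Our $U$ therefore has a spinor module $\Sigma$. Étale locally, $U$ is the space of alternating $4\times4$ matrices with the Pfaffian. Its $\mathbb Z/2$-graded Clifford algebra is Azumaya, so it is the full endomorphism algebra of the module of §3.1. Hence $\Sigma$ is locally that module or its parity shift. The isometry $\omega\mapsto\omega^*$ exchanges these two. So the pair $(U,\Sigma)$ is étale locally the standard one.

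Put $P=\Sigma_0$. Let $N\subset\mathcal Hom(\Sigma_1,P^\vee)$ be the subsheaf of maps $\beta$ such that $\beta\circ u:P\to P^\vee$ is alternating for all $u\in U$. It is the kernel of a map of vector bundles, so its formation commutes with étale base change.

In the standard model, testing on the matrices $E_{ij}-E_{ji}$ shows that $N$ consists of the scalar matrices. Thus $N$ is a line bundle, and $U\otimes N\to\Lambda^2P^\vee$ is an isomorphism that is locally a similarity. The local isomorphisms of value bundles are unique, so they glue. ∎

*Proof of Theorem B.* Let $P$ be an invertible bimodule. By Theorem A, $X$ and $X'$ are defined by forms $W$ and $-W^\perp$, which are linked by $\Lambda^2P^\vee$. If $e(P)=0$, Lemma 2 gives $W\approx-W^\perp$.

Conversely, let $V\approx V'$ define $X$ and $X'$. Lemma 2 gives a Witt-trivial link, necessarily of rank six. By Lemma 3 we may take it, after a similarity, to be $\Lambda^2P^\vee$. Then $e(P)=0$, and $X,X'$ are polar conics in $\operatorname{Gr}(2,P)$. By Theorem A, $P$ is an invertible $A_X$–$A_{X'}$-bimodule. ∎

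## 5. Proof of Theorem C

For the last case of Theorem C and for Theorem E(1), we use the following published result.

**Gersten–Witt sequence.** Let $S$ be a smooth variety of dimension at most 4 over a field $k$ of characteristic not 2. Then $\mathrm W(S,L)$ is the Witt group of $L$-valued symmetric complexes of vector bundles [B]. The Gersten–Witt spectral sequence ([BW]; see [G] for twists) gives an exact sequence
$$\bigoplus_{y\in S^{(3)}}\mathrm W(k(y))\xrightarrow{\ \partial\ }\bigoplus_{x\in S^{(4)}}\mathrm W(k(x))\to \mathrm W(S,L)\to \mathrm W(k(S)).\tag{5}$$
Here $S^{(i)}$ is the set of points of codimension $i$, and the local terms are twisted by $L$ and the determinant of the normal space. The middle map comes by dévissage from symmetric complexes supported at points. The map $\partial$ is computed by residues on normalizations, followed by transfers [F].

By Theorem B, it suffices to show that $e(P)=0$ for every rank four bundle $P$ on $S$. If $P$ has a line subbundle $N$, then $\Lambda^2(P/N)^\vee$ is a Lagrangian, so $e(P)=0$ (compare [A2]).

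*Affine noetherian $S$.* Since $\operatorname{rk}P>\dim S$, Serre's splitting theorem gives a line subbundle.

*Quasi-projective $S$ over an infinite field.* Some twist of $P$ is generated by a finite-dimensional space $\Gamma$ of sections. The scheme of pairs $(x,s)\in S\times\Gamma$ with $s(x)=0$ has dimension $\dim S+\dim\Gamma-4<\dim\Gamma$. So a general section vanishes nowhere and gives a line subbundle.

*Quasi-projective $S$ over a finite field $k$.* We use Scharlau's transfer. The union of the odd degree extensions of $k$ is infinite. So $U=\Lambda^2P^\vee$ acquires a Lagrangian over some $k'=k(\theta)$ of degree $2m+1$. Define a linear map $\tau:k'\to k$ by $\tau(1)=1$ and $\tau(\theta^i)=0$ for $1\le i\le2m$. The form $\tau\circ\operatorname{Pf}$ on the $\mathcal O_S$-module $U\otimes_kk'$ is nonsingular and has a Lagrangian. Its reduction along $U\otimes\operatorname{span}(\theta,\dots,\theta^m)$ is $U$. Hence $U\approx0$.

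*Smooth $S$ in characteristic not 2.* The class $e(P)$ vanishes at the generic point, and $S^{(4)}$ is empty. Apply (5). ∎

In the first two cases the proof gives more. By Lemma 2(a), $X$ and $X'$ are both hyperbolic reductions of the single rank nine form $(-W^\perp)\perp\Lambda^2P^\vee$.

## 6. A parity invariant and the counterexamples

The invariant below is modelled on Kuznetsov's middle cohomology invariant $\mathrm{hw}$ [K1, §1].

**Proposition 4.** Let $S$ be a smooth projective fourfold over an algebraically closed field of any characteristic. Let $X$ be a flat conic bundle with $K_S+\delta_X$ numerically divisible by 2.

(a) If $X'$ is hyperbolic equivalent to $X$, then $\varepsilon(X')=\varepsilon(X)$.

(b) If $P$ is an invertible $A_X$–$A_{X'}$-bimodule, then $\varepsilon(X)-\varepsilon(X')\equiv\deg c_4(P)\pmod2$.

*Proof.* Let $L$ be the value bundle of a form defining $X$. By (3), $c_1(L)\equiv\delta_X$ modulo $2\operatorname{Pic}S$. So there is a line bundle $J$ with $J^2$ numerically equivalent to $\omega_S\otimes L^{-1}$. For an $L$-valued form $V$ of any rank put
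$$\varepsilon(V)=\chi(V\otimes J)\bmod2 .$$
By Riemann–Roch this is independent of $J$. It is invariant under similarity, since twisting by $N$ replaces $J$ by $J\otimes N^{-1}$. Serre duality, applied to the form on $V_{A_X}$, shows that $\varepsilon(V)=\varepsilon(X)$ when $V$ defines $X$.

Serre duality also gives, for every vector bundle $F$,
$$\chi(F^\vee\otimes L\otimes J)=\chi(F\otimes J).\tag{6}$$
For regular isotropic $F$ we have $[V]=[V_F]+[F]+[F^\vee\otimes L]$ in $K_0(S)$. Hence $\varepsilon(V)=\varepsilon(V_F)$, which proves (a).

For (b), take $L=\det P^\vee$. Theorem A and Lemma 2(a) give $\varepsilon(X)-\varepsilon(X')=\varepsilon(\Lambda^2P^\vee)$. The identity $\sum(-1)^i\operatorname{ch}\Lambda^iP^\vee=c_4(P)\operatorname{td}(P)^{-1}$ yields
$$\sum_{i=0}^4(-1)^i\chi(\Lambda^iP^\vee\otimes J)=\deg c_4(P).$$
By (6), the terms with indices $i$ and $4-i$ are equal. Modulo 2 only the term $i=2$ remains. ∎

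### Proof of Theorem D(1)

We may assume the field is algebraically closed. The two algebras are $\mathcal End(\mathcal O^2)$ and $\mathcal End(E)$, and
$$P=\mathcal Hom(E,\mathcal O^2)=E^\vee\oplus E^\vee$$
is an invertible bimodule. Here $\delta_X=0$ and $\omega_Q=\mathcal O(-4)$, so Proposition 4 applies. Since
$$\deg c_4(P)=\deg c_2(E^\vee)^2=1,$$
the conic bundles are not hyperbolic equivalent. A hyperbolic equivalence over $Q\times\mathbb P^{n-4}$ would restrict to one over $Q$. ∎

### Proof of Theorem D(2)

Work over $\mathbb C$, with $Q$ and $P$ as above, and let $h$ be the hyperplane class of $Q$. The $\mathcal O$-valued form $U=\Lambda^2P^\vee\otimes\mathcal O(1)$ decomposes as $\mathcal O^3\perp(\operatorname{Sym}^2E)(1)$. Choose a constant anisotropic section $u$ of $\mathcal O^3$, and put $U_5=u^\perp$. This is a nonsingular form of rank five with trivial determinant bundle.

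Let $Y=\operatorname{Gr}(2,U_5)\to Q$, a smooth projective tenfold. Let $R$ be its tautological bundle and $\sigma=c_1(R^\vee)$. Then $K_Y=-4h-5\sigma$.

Over $Y$, the forms $W=\mathcal Ou\perp R$ and $W^\perp\subset U_5$ are nowhere zero. They define flat polar conics $\mathcal X,\mathcal X'$ in $\operatorname{Gr}(2,P)$.

The variety $\mathcal X'$ parametrizes pairs $(\ell,R)$ with $\ell\subset U_5$ an isotropic line and $R\subset\ell^\perp$. It is a Grassmann bundle over a smooth quadric bundle over $Q$, so it is smooth. By (4), $\mathcal X$ is isomorphic to $\mathcal X'$ locally over $Y$, so it is smooth too.

Choose an ample divisor $H$ on $Y$ with $R^\vee(H)$ globally generated. Then $G=R^\vee(2H)^{\oplus3}$ is ample, globally generated, and of rank six. Let $S$ be the zero scheme of a general section of $G$, and let $X,X'$ be the restrictions of $\mathcal X,\mathcal X'$ to $S$. By Bertini, $S$ is a smooth fourfold and $X,X'$ are smooth. By Sommese's Lefschetz theorem for ample bundles [L, §7.1], $S$ is connected.

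Adjunction gives $K_S=-4h-2\sigma+12H$. By (3), $\delta_X\equiv c_1(P^\vee)=-2h$ modulo $2\operatorname{Pic}S$. So $K_S+\delta_X$ is divisible by 2. Since $c_4(P)$ is the class of a fibre of $Y\to Q$,
$$\deg c_4(P|_S)=\int_{\operatorname{Gr}(2,5)}c_2(R^\vee(2H))^3\equiv\int_{\operatorname{Gr}(2,5)}c_2(R^\vee)^3=1\pmod2 .$$
By Theorem A and Proposition 4, $X$ and $X'$ have Morita equivalent algebras and are not hyperbolic equivalent.

Finally, the locus in $Y$ where $R$ is totally isotropic is projective of dimension seven. A section of an ample bundle of rank six must vanish somewhere on it [L, §7.2], so it meets $S$. Over such a point the fibres of $X$ and $X'$ are double lines.

The closure of a rational section would be a Cartier divisor, since the total spaces are smooth. The corresponding line bundle would have degree one on every fibre. But every line bundle on a double line has even degree. So there is no rational section. ∎

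## 7. Proof of Theorem E

Put $L=\det P^\vee$, so that $c_1(L)\equiv\delta_X$ modulo $2\operatorname{Pic}S$. Let $T=\operatorname{coker}\partial$ in (5). It is a subgroup of $\mathrm W(S,L)$. Since $\mathrm W(k)=\mathbb Z/2$, it is a quotient of the group of zero-cycles modulo 2.

**Step 1: the group $T$.** Let $C\subset S$ be an integral closed curve with normalization $\nu:\tilde C\to S$. Its term in (5) is generated by the rank one forms attached to nonzero rational sections $s$ of
$$\omega_{\tilde C}\otimes\nu^*(\omega_S^{-1}\otimes L).$$
The boundary of such a form is $\nu_*\operatorname{div}(s)$ modulo 2. Therefore $T$ is the quotient of $\mathrm{CH}_0(S)/2$ by the push-forwards of the first Chern classes of these line bundles.

If $S$ is not projective, every point lies on a non-complete closed curve. Its normalization is affine and so has divisible Picard group. Hence $\mathrm{CH}_0(S)/2=0$.

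If $S$ is projective, divisibility of Jacobians shows that degree identifies $\mathrm{CH}_0(S)/2$ with $\mathbb Z/2$. The line bundle above has degree congruent to $(K_S+\delta_X)\cdot C$ modulo 2.

Thus $T=\mathbb Z/2$, detected by degree, if $S$ is projective and $K_S+\delta_X$ has even degree on all curves. Otherwise $T=0$.

**Step 2: the class $e(P)$.** We use the standard Koszul description of the Euler class. Twist $P$ by a large even power of an ample line bundle. This replaces $\Lambda^2P^\vee$ by a similar form and does not change $c_4(P)$ modulo 2. We may therefore assume that global sections generate the 1-jets of $P$. A general section then has a finite reduced zero scheme $Z$.

Place its Koszul complex in degrees $-2,\dots,2$, so that $K^i=\Lambda^{2-i}P^\vee$. The wedge product, with the usual signs, makes it a nonsingular $L$-valued symmetric complex. The subcomplex $K^{>0}$ is isotropic, with reduction $\Lambda^2P^\vee$. So $K$ has Witt class $\pm e(P)$.

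On the other hand, $K$ is quasi-isomorphic to $\mathcal O_Z[-2]$. Its class is therefore the image in (5) of a sum of rank one forms, one at each point of $Z$. Hence $e(P)=[Z]\in T$. When $S$ is projective, $\deg Z=\deg c_4(P)$. Together with Step 1, this proves part (1).

**Step 3: part (2).** Necessity follows from Theorem B and Proposition 4(a). Conversely, let $P$ be an invertible bimodule and suppose $\varepsilon(X)=\varepsilon(X')$. By Proposition 4(b), $\deg c_4(P)$ is even. Part (1) gives $e(P)=0$, and Theorem B shows that $X$ and $X'$ are hyperbolic equivalent. ∎
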